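\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\pb}{\mathsf p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title[Delocalization by circularly polarized light]{Delocalization of a Two-Dimensional Anderson Insulator by Circularly Polarized Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Anderson model on the honeycomb lattice in a uniform, monochromatic, circularly polarized electric field. At strong disorder, localization is known to survive a periodic drive whose frequency exceeds a threshold. We prove that it can fail at low frequency, however strong the disorder. For every sufficiently small frequency there is a field strength at which the averaged $q$th moment of the position grows at least like $t^{q/2-7}$, up to logarithms. The obstruction to localization is topological. In an explicit range of strong and slow fields, one period of the evolution is close to a permutation of the lattice, up to phases. There the bulk is localized at all quasi-energies, while a reversal of the polarization across a line pumps four particles per period and produces absolutely continuous spectrum on the whole unit circle.
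\end{abstract}

\maketitle

\section{Introduction}

A strong random potential suppresses the transport of a quantum particle on a lattice; see \cite{AW} for an account of this theory. The mechanism is the mismatch between the energies of nearby sites. A time-periodic field can supply the missing energy, and it is natural to ask whether it can restore transport.

We consider this question for the tight-binding model of irradiated graphene. Let
\[
\Gamma=\{(0,\pm\tfrac12)\}+\Zm(\sqrt3,0)+\Zm(\tfrac{\sqrt3}2,\tfrac32)
\]
be the honeycomb lattice. Its bonds have length one and make angles $\frac\pi6,\frac\pi2,\frac{5\pi}6$ with the first axis. The Hamiltonian on $\ell^2(\Gamma)$ is
\begin{equation}\label{eq:H}
(H(t)\psi)(x)=\sum_{|y-x|=1}e^{iA(t)\cdot(x-y)}\psi(y)+\lambda v_x\psi(x).
\end{equation}
The $v_x$ are independent with a common bounded density $\rho$ supported in $[-1,1]$, and $\lambda>0$ is arbitrary. A \emph{drive} is a period $T>0$ together with a continuous $T$-periodic function $A:\Rm\to\Rm^2$. Drives converge when $T$ converges and $A(T\,\cdot)$ converges uniformly. The main example is
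\begin{equation}\label{eq:A}
A(t)=\frac F\Omega\big(\cos\Omega t,\;m\sin\Omega t\big),\qquad T=\frac{2\pi}\Omega .
\end{equation}
For $m=\pm1$ this is circularly polarized light of strength $F$. The model is gauge equivalent to the static Anderson Hamiltonian plus the monochromatic potential $A'(t)\cdot x$.

Let $U(t,s)$ be the propagator and $U=U(T,0)$. Transport is measured by the moments
\[
M_q(n)=\frac1n\sum_{j=0}^{n-1}\ \sum_{x=(0,\pm\frac12)}\ \sum_{y\in\Gamma}|x-y|^q\,\E|U^j(y,x)|^2 .
\]
We call a drive \emph{localizing} if, for some $C,c>0$,
\begin{equation}\label{eq:loc}
\E\sup_{t\in\Rm}|U(t,0)(y,x)|\le Ce^{-c|x-y|^{1/7}}\qquad\text{for all }x,y\in\Gamma .
\end{equation}
In that case all moments are bounded. The orbit of each $\delta_x$ is almost surely precompact, so that $U$ has pure point spectrum. We call a drive \emph{delocalizing} if for every $q>0$ there is $c_q>0$ such that
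\begin{equation}\label{eq:deloc}
M_q(n)\ge c_q\,n^{-7}\,(n/\log n)^{q/2}\qquad\text{for all large }n .
\end{equation}
The exponent $q/2$ is that of diffusion.

\medskip

The rigorous results known to us on the driven Anderson model at strong disorder are stability results. Soffer and Wang \cite{SW} treat periodic drives that are localized in space, and Bourgain and Wang \cite{BW} treat quasi-periodic ones. Ducatez and Huveneers \cite{DH} allow the drive to act everywhere and prove localization when the frequency exceeds a threshold. Related unitary models are localized in perturbative regimes \cite{ABJ12,HJS}. Heuristics based on Landau--Zener crossings suggest that slow driving is different \cite{ADH,DH}. To our knowledge it has remained open whether localization ever fails below the threshold. Two dimensions are delicate in this respect, since the static model is expected to be localized at any disorder. A recent preprint \cite{OAI} asserts pure point spectrum on $\Zm^2$ for the uniform law.

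A related problem comes from Titum et al.\ \cite{TBRRL}, who predicted an \emph{anomalous Floquet--Anderson insulator}. This is a phase with a fully localized bulk and a chiral edge, separated from the ordinary insulator by a delocalization transition. Their solvable example switches the disorder off while the particle hops. Shapiro and Tauber \cite{ST} construct the invariants of such a phase and prove a bulk-edge correspondence, with localization as a hypothesis.

\medskip

This paper answers both questions for the model \eqref{eq:H}, at every disorder strength. Fix $\eta\in(0,\frac14)$ and consider the window
\begin{equation}\label{eq:window}
\Omega^{-\frac12-\eta}\le F\le\Omega^{-1+\eta},\qquad 0<\Omega\le\Omega_0,
\end{equation}
where $\Omega_0=\Omega_0(\lambda,\rho,\eta)$ is small. We prove the following.
\begin{enumerate}
\item Circularly polarized drives in the window are localizing (Theorem \ref{thm:bulk}).
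\item If $m$ changes sign across a line, the interface pumps four particles per period, and the absolutely continuous spectrum of $U$ is the whole circle (Theorem \ref{thm:interface}).
\item Every continuous path of drives joining the two polarizations in the window contains a delocalizing drive (Theorem \ref{thm:path}). In particular, for every $\Omega\le\Omega_0$, circularly polarized light of some strength $F<\Omega^{-1/2-\eta}$ is delocalizing (Corollary \ref{cor:main}).
\end{enumerate}
The last statement concerns a homogeneous sample without boundary. Since $\Gamma$ is isomorphic to the brick-wall subgraph of $\Zm^2$, the operator $H(t)/\lambda$ is a random potential on $\Zm^2$ perturbed by a periodic nearest-neighbor hopping of size $1/\lambda$. Thus no smallness of the hopping guarantees localization at all frequencies.

\medskip

The starting point is the work of Bal and Massatt \cite{BM} on the Dirac model of irradiated graphene. They approximate the driven evolution by simpler models, control the error by Duhamel expansions and truncation to finitely many replicas, and attach a topology to the approximation. That topology depends on the scale and is revealed by reversing the polarization across an interface. We carry out this program at low frequency, where the approximation is a permutation. We then show that its topology constrains the exact evolution for all times.

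Several other ideas are borrowed. The permutation is that of the cyclic hopping protocols of \cite{KBRD,RLBL}; here it is generated by Landau--Zener transitions. Deducing delocalization from a change of index is the strategy of Germinet, Klein and Schenker \cite{GKS} for Landau Hamiltonians, and our alternative between \eqref{eq:loc} and \eqref{eq:deloc} is modeled on \cite{GK04}. The multiscale argument is a variant of \cite{FS,GK01}, and the passage from one energy to all energies follows \cite{ETV,Ch}. The index is Kitaev's flow of a unitary \cite{Ki}. Time averaging is used to define edge currents without a spectral gap in \cite{EGS,ST}.

Section \ref{sec:lf} derives the approximation by a permutation. Section \ref{sec:loc} proves a finite-volume criterion for localization and shows that its failure implies \eqref{eq:deloc}. Section \ref{sec:top} combines the two and contains the main results.

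\section{Low-frequency approximation theory}\label{sec:lf}

This section is deterministic. The estimates hold for every potential with $|v_x|\le1$.

\subsection{Time evolution}
For $\Lambda\subset\Gamma$, let $U_\Lambda(t,s)$ be the propagator of the restriction of $H(t)$ to $\ell^2(\Lambda)$. We expand it in powers of the hopping by Duhamel's formula. The term of order $n$ has norm at most $(3|t-s|)^n/n!$ and connects sites at distance at most $n$. Hence
\begin{equation}\label{eq:dyson}
|U_\Lambda(t,s)(y,x)|\le\sum_{n\ge|x-y|}\frac{(3T)^n}{n!}\le C_T\,e^{-3|x-y|},\qquad |t-s|\le T .
\end{equation}
This holds for any real potential and any nearest-neighbor hopping of modulus at most one.

We also need estimates that are uniform as $T\to\infty$. For an operator $M$ on $\ell^2(\Lambda)$, with $\Lambda$ finite, we set
\[
\|M\|_*=\sup_\theta\|e^{\theta}Me^{-\theta}\|,
\]
where $\theta$ runs over the real functions with $|\theta(x)-\theta(y)|\le|x-y|$. This norm is submultiplicative and dominates $\|M\|$. It equals $\|M\|$ when $M$ is diagonal. It is at most $e\|M\|$ when $M$ is block diagonal and each block is a site or a bond.

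\subsection{Permutation model}
Let $A$ be given by \eqref{eq:A} with $m=\pm1$. We divide the period into the intervals $I_j=[jT/6,(j+1)T/6]$, $0\le j\le5$. At the midpoint of $I_j$, the vector $A(t)$ is parallel to one of the three families of bonds, and the electric field along these bonds vanishes. We call them \emph{resonant} on $I_j$. They are pairwise disjoint.

Let $s_j$ be the permutation of $\Lambda$ that exchanges the endpoints of each resonant bond contained in $\Lambda$ and fixes the other sites. We define
\[
\Pi_\Lambda=s_5s_4\cdots s_0 ,
\]
and we identify a permutation $S$ with the unitary $\delta_x\mapsto\delta_{Sx}$. Clearly $|\Pi_\Lambda x-x|\le6$ and
\begin{equation}\label{eq:Pilocal}
\Pi_\Lambda^{-1}x=\Pi_G^{-1}x\qquad\text{if }x\in\Lambda\subset G\text{ and }\dist(x,G\setminus\Lambda)>6 .
\end{equation}
Let $\Gamma_\pm=\{x\in\Gamma:\pm x_2>0\}$.

\begin{lemma}\label{lem:perm}
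The permutation $\Pi_\Gamma$ is the identity. For $m=\pm1$, the permutation $\Pi_{\Gamma_\pm}$ translates the row $\{x_2=\pm1\}$ by $(-2\sqrt3,0)$, that is, by two sites to the left. It fixes all other sites.
\end{lemma}

\begin{proof}
The reflection $x_2\mapsto-x_2$ preserves $\Gamma$ and reverses $m$, so we may take $m=1$. In $\Gamma$, a translate of $(0,\frac12)$ moves successively by the unit vectors of angles $\frac\pi6+\frac{j\pi}3$. A translate of $(0,-\frac12)$ moves by the opposite vectors. Both go once around a hexagon.

A loop of the first kind never goes below its starting point. A loop of the second kind descends by $2$, and in $\Gamma_+$ it starts at one of the heights $1,\frac52,4,\dots$. Thus only the row $\{x_2=1\}$ is affected by the boundary. Its sites find no vertical bond at the steps $j=1,4$. They perform twice the moves $(-\frac{\sqrt3}2,-\frac12)$, $0$, $(-\frac{\sqrt3}2,\frac12)$.
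\end{proof}

\begin{thm}\label{thm:approx}
There are $C$ and $\Omega_0>0$, depending only on $\lambda$ and $\eta$, such that the following holds in the window \eqref{eq:window} with $m=\pm1$. For every finite $\Lambda\subset\Gamma$ and every potential there is a diagonal unitary $D$ with
\[
\|\Pi_\Lambda^{-1}U_\Lambda(T,0)-D\|_*\le C\Omega^\eta .
\]
Moreover, $\|U_\Lambda(t,s)\|_*\le C$ for $0\le s\le t\le T$.
\end{thm}

\begin{proof}
Set $\kappa=F\Omega$. In the window, $F$ is large and
\begin{equation}\label{eq:small}
\kappa\le\Omega^\eta\le1,\qquad \frac1F\le\frac{\log F}{F^2\Omega}\le C\Omega^\eta .
\end{equation}
We work on one interval $I=I_j$ and drop the subscript $\Lambda$. All $O(\cdot)$ terms refer to $\|\cdot\|_*$.

Let $b_0,b_1,b_2$ be the bond vectors issued from $(0,\frac12)$, with $b_0$ resonant. Let $J_k\delta_x=\delta_{x+b_k}$ if $x$ is a translate of $(0,\frac12)$ and $x+b_k\in\Lambda$, and $J_k\delta_x=0$ otherwise. Then $J_kJ_l=0$ and $\|J_k\|_*\le e$. With $\varphi_k=A\cdot b_k$ we have $H=H_0+h$, where
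\[
H_0=\lambda v+e^{i\varphi_0}J_0+e^{-i\varphi_0}J_0^*,\qquad
h=\sum_{k=1,2}\big(e^{i\varphi_k}J_k+e^{-i\varphi_k}J_k^*\big).
\]
For $k=1,2$ and $t\in I$, the lines spanned by $A(t)$ and $b_k$ make an angle of at least $\frac\pi6$. Hence $|\varphi_k'|\ge F/2$. Also $|\varphi_k''|\le\kappa$ and $|\varphi_k'''|\le\kappa\Omega$ for all $k$.

\medskip
{\bf Step 1:} Removing the non-resonant bonds.
Define
\[
X=-\sum_{k=1,2}\frac{e^{i\varphi_k}J_k-e^{-i\varphi_k}J_k^*}{\varphi_k'},\qquad
d=\sum_{k=1,2}\frac{J_kJ_k^*-J_k^*J_k}{\varphi_k'},\qquad H_d=H_0+d .
\]
Then $X,d=O(1/F)$ and $iX'=h+O(\Omega/F)$. The real diagonal operator $d$ is the diagonal part of $hX$. Since $\Omega/F\le F^{-2}$, we obtain
\[
iX'+(1+X)H_d-H(1+X)=R+O(F^{-2}),\qquad R=[X,H_0]-hX+d .
\]
The operator $R$ is a sum of a bounded number of terms
\[
R_\alpha=\frac{e^{i\phi_\alpha}}{\varphi_k'}\,M_\alpha,\qquad \phi_\alpha=A\cdot u_\alpha,\qquad k\in\{1,2\}.
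\]
Here $M_\alpha=O(1)$ is independent of time, and $u_\alpha$ is $\pm b_k$ or $\pm(b_k-b_l)$ with $l\ne k$. In particular $|u_\alpha|\in\{1,\sqrt3\}$.

Let $g(s)=s/(1+s^2)$ and
\[
X_2=\sum_\alpha g(\phi_\alpha')R_\alpha,\qquad \mu(t)=\frac1F\sum_\alpha\frac1{1+|\phi_\alpha'(t)|} .
\]
Then $cF^{-2}\le\mu\le CF^{-1}$ and $X_2=O(\mu)$. Differentiation gives
\[
R+iX_2'=\sum_\alpha\Big(\frac1{1+\phi_\alpha'^2}+ig'(\phi_\alpha')\phi_\alpha''-ig(\phi_\alpha')\frac{\varphi_k''}{\varphi_k'}\Big)R_\alpha=O(\mu).
\]
Thus $Y=1+X+X_2=1+O(1/F)$ satisfies $iY'+YH_d-HY=O(\mu)$. Consequently $Y(t)^{-1}U(t,s)Y(s)$ is the propagator of $H_d+O(\mu)$. Moreover,
\[
\int_I\mu\,dt\le\frac C{F\Omega}\int_0^{2\pi}\frac{ds}{1+F|\sin s|}\le\frac{C\log F}{F^2\Omega} .
\]
The propagator $U_d$ of $H_d$ is unitary and block diagonal, so $\|U_d(t,s)\|_*\le e$. Duhamel's formula, Gronwall's lemma and \eqref{eq:small} yield
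\begin{equation}\label{eq:step1}
\|U(t,s)-U_d(t,s)\|_*\le C\Omega^\eta,\qquad s\le t\text{ in }I .
\end{equation}

\medskip
{\bf Step 2:} The resonant bonds.
On a site that belongs to no resonant bond in $\Lambda$, $U_d$ is a phase. On a resonant bond $\{x,y\}$ with $y=x+b_0$, we factor $e^{i\varphi_0}$ out of the amplitude at $y$. Up to a multiple of the identity, the Hamiltonian becomes
\[
\begin{pmatrix}z&1\\1&-z\end{pmatrix},\qquad z=\tfrac12\big(\lambda v_x-\lambda v_y+d_x-d_y-\varphi_0'\big).
\]
On $I$, $\varphi_0'$ runs between $F/2$ and $-F/2$, and $|\varphi_0''|\ge\frac{\sqrt3}2\kappa$. We also have $d'=O(\Omega/F)$ and $d''=O(\Omega^2/F)$. Therefore $z$ is monotone, $|z'|\le C\kappa$ and $|z''|\le C\kappa\Omega$. At the two endpoints of $I$, $z$ has opposite signs and $|z|\ge F/5$.

Let $r=\sqrt{1+z^2}$ and $\cot\beta=z$ with $0<\beta<\pi$, so that $\beta'=-z'/r^2$. The eigenvectors for $\pm r$ are $e_+=(\cos\frac\beta2,\sin\frac\beta2)$ and $e_-=(-\sin\frac\beta2,\cos\frac\beta2)$. Write a normalized solution as $c_+e^{-i\Theta}e_++c_-e^{i\Theta}e_-$ with $\Theta'=r$. Then $c_\pm'=\pm\frac12\beta'e^{\pm2i\Theta}c_\mp$. One integration by parts shows that $c_\pm$ changes over $I$ by at most
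\[
\sup_I\frac{|\beta'|}r+\int_I\Big|\Big(\frac{\beta'}r\Big)'\Big|\,dt+\int_I\frac{\beta'^2}r\,dt
\le C\kappa+\int_I|z''|\,dt+C\kappa\int_I|\beta'|\,dt\le C\kappa .
\]
We used that $\beta$ is monotone. At one endpoint of $I$, $\beta$ is within $C/F$ of $0$, and at the other it is within $C/F$ of $\pi$. Hence the diagonal entries of the $2\times2$ propagator over $I$ are at most $C(\kappa+1/F)$. It is therefore within $C\Omega^\eta$ of an off-diagonal unitary.

\medskip
{\bf Step 3:} Conclusion.
By Step 2 and \eqref{eq:step1}, the evolution over $I_j$ is $s_jD_j+O(\Omega^\eta)$, with $D_j$ a diagonal unitary. Permutations conjugate diagonal unitaries to diagonal unitaries. Multiplying the six factors gives the first claim. The second follows from \eqref{eq:step1} and $\|U_d\|_*\le e$.
\end{proof}

\section{Localization theory}\label{sec:loc}

We will need to vary the drive in space and to compose the evolution with a permutation. We therefore rescale time to $\tau\in[0,1]$ and enlarge the class of models.

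A \emph{system} consists of a set $G\subset\Gamma$, a Hermitian hopping $h_{xy}(\tau)$ on the bonds of $G$ that is continuous in $\tau$, numbers $T_x$, and a permutation $S$ of $G$. These data are deterministic and satisfy
\[
|h_{xy}(\tau)|\le T_+,\qquad 0<T_-\le T_x\le T_+,\qquad |Sx-x|\le6 .
\]
The Hamiltonian is $\sH(\tau)=h(\tau)+\operatorname{diag}(T_x\lambda v_x)$. Its propagator $\sU(\tau,\tau')$ satisfies \eqref{eq:dyson} with $T=T_+$. The Floquet operator of the system is
\[
\sU=S\,\sU(1,0).
\]
A drive defines the system with $G=\Gamma$, $S=1$, $T_x=T$ and $\sH(\tau)=TH(T\tau)$, for which $\sU=U$. We set
\[
b=1+(3+\lambda)T_+,\qquad w=\frac{64\,b\,\|\rho\|_\infty}{\lambda T_-} .
\]
Then $\|\sH(\tau)\|\le b$ and $w\ge1$.

\subsection{Replica truncation}
Let $\Lambda\subset G$ be finite. A \emph{closure} of $\Lambda$ is a deterministic permutation $S_\Lambda$ of $\Lambda$ that agrees with $S$ at the sites with $\dist(x,G\setminus\Lambda)>6$. Unless stated otherwise, we choose a closure that agrees with $S$ on all of $\Lambda\cap S^{-1}\Lambda$. We write $\sH_\Lambda$ for the restriction of $\sH$, $\sU_\Lambda(\tau,\tau')$ for its propagator, and $\sU_\Lambda=S_\Lambda\sU_\Lambda(1,0)$.

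\begin{lemma}\label{lem:wegner}
For every closure, every $E\in\Rm$ and $0<\delta\le1$,
\[
\Pm\big(\dist(e^{-iE},\spec\sU_\Lambda)<\delta\big)\le w|\Lambda|\delta .
\]
\end{lemma}

\begin{proof}
Let $K=-i\partial_\tau+\sH_\Lambda(\tau)$ be the extended operator on $L^2(0,1;\ell^2(\Lambda))$, with the boundary condition $\psi(0)=S_\Lambda\psi(1)$. It is self-adjoint, and $E'$ is an eigenvalue exactly when $e^{-iE'}\in\spec\sU_\Lambda$. We may assume $|E|\le\pi$. On the event in question, $K$ has an eigenvalue in $I=[E-2\delta,E+2\delta]$. A normalized eigenfunction satisfies $\|\partial_\tau\psi\|\le b+6\le7b$.

As replicas we use the normalized modes $e_{x,n}\propto\cos(\pi n\tau)\delta_x$, $n\ge0$, which do not depend on the boundary condition. We have $\sum\pi^2n^2|\langle e_{x,n},\psi\rangle|^2=\|\partial_\tau\psi\|^2$. Hence the replicas with $n<7b$ carry at least half of the mass of $\psi$, and
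\[
1\le2\sum_{x\in\Lambda}\sum_{n<7b}\langle e_{x,n},1_I(K)e_{x,n}\rangle .
\]
We now use spectral averaging \cite{CH}: if $K_0$ is self-adjoint, $Q$ is an orthogonal projection and $e=Qe$ is a unit vector, then $\int_\Rm\langle e,1_I(K_0+sQ)e\rangle\,ds\le|I|$. We take for $Q$ the projection onto the site $x$, and $s=T_x\lambda v_x$. Each term in the sum has expectation at most $4\delta\|\rho\|_\infty/(\lambda T_-)$, and there are at most $8b|\Lambda|$ terms.
\end{proof}

An \emph{$E$-solution in $\Lambda$} is a family $\psi(\cdot,x)\in L^\infty(0,1)$, $x\in G$, which is Lipschitz for $x\in\Lambda$ and satisfies
\[
i\partial_\tau\psi(\tau,x)=\big((\sH(\tau)-E)\psi(\tau)\big)(x)\quad(x\in\Lambda),\qquad
\psi(0,Sx)=\psi(1,x)\quad(x,Sx\in\Lambda).
\]
We write $|\psi|_B=\sup_{x\in B}\|\psi(\cdot,x)\|_\infty$. Let $\partial\Lambda$ be the set of sites of $G$ within distance $12$ of both $\Lambda$ and $G\setminus\Lambda$. For any closure, the restriction $\psi_\Lambda$ of an $E$-solution satisfies
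\begin{equation}\label{eq:inhom}
i\partial_\tau\psi_\Lambda=(\sH_\Lambda-E)\psi_\Lambda+f,\qquad \psi_\Lambda(0)=S_\Lambda\psi_\Lambda(1)+g ,
\end{equation}
where $f$ and $g$ are supported in $\partial\Lambda$ and bounded pointwise by $2b|\psi|_{\partial\Lambda}$. Indeed, $f$ is the hopping from $G\setminus\Lambda$. If $g(y)\neq0$, then both $S_\Lambda^{-1}y$ and $S^{-1}y$ are within distance $6$ of $G\setminus\Lambda$.

With $\sV(\tau,\tau')=e^{iE(\tau-\tau')}\sU_\Lambda(\tau,\tau')$, the problem \eqref{eq:inhom} is equivalent to
\begin{equation}\label{eq:rep}
\begin{aligned}
\psi_\Lambda(\tau)&=\sV(\tau,0)\psi_\Lambda(0)-i\int_0^\tau\sV(\tau,\tau')f(\tau')\,d\tau',\\
(1-e^{iE}\sU_\Lambda)\psi_\Lambda(0)&=g-iS_\Lambda\int_0^1\sV(1,\tau')f(\tau')\,d\tau' .
\end{aligned}
\end{equation}
In particular, for $\delta\le1$,
\begin{equation}\label{eq:nonres}
\dist(e^{-iE},\spec\sU_\Lambda)\ge\delta\quad\Longrightarrow\quad|\psi|_\Lambda\le6b\,\delta^{-1}|\Lambda|^{1/2}|\psi|_{\partial\Lambda} .
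\end{equation}

\subsection{Finite-volume criterion}
For $x\in\Gamma$ and $L\ge12$, let $B_L(x)=\{y\in G:|y-x|\le L\}$. We say that $(x,L)$ is \emph{$\gamma$-bad} at $E$ if there is an $E$-solution in $B_{2L}(x)$ with
\[
|\psi|_{B_{3L}(x)}\le1\qquad\text{and}\qquad|\psi|_{B_L(x)}\ge\gamma .
\]
Otherwise $(x,L)$ is \emph{$\gamma$-good}, and every $E$-solution in $B_{2L}(x)$ satisfies $|\psi|_{B_L(x)}\le\gamma|\psi|_{B_{3L}(x)}$. These events depend only on the potential in $B_{2L}(x)$ and on $E$ modulo $2\pi$. We define
\[
\pb(L,\gamma,E)=\sup_{x\in\Gamma}\Pm\big((x,L)\text{ is $\gamma$-bad at }E\big).
\]

Badness is a closed condition. Suppose that $G$ and $S$ are fixed on $B_{3L}(x)$, and that $h$, $T_y$, $v_y$ and $E$ converge uniformly there. The corresponding solutions are uniformly Lipschitz on $B_{2L}(x)$. A subsequence converges uniformly on $B_{2L}(x)$ and weak-$*$ on the rest of $B_{3L}(x)$. The limit is a solution with the same two bounds. This gives measurability. By Fatou's lemma, it also shows that \emph{the probability of being bad is upper semicontinuous in $h$, $(T_y)$ and $E$.}

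\begin{prop}\label{prop:msa}
There is an absolute constant $c_0\in(0,\frac1{100})$ with the following property. Let $\gamma(L)=c_0/(bwL)$. If
\begin{equation}\label{eq:crit}
\pb(L_0,\gamma(L_0),E)<c_0
\end{equation}
for some $L_0\ge12$, then there is $L_1$, depending only on $L_0$, such that
\begin{equation}\label{eq:ins}
\pb\big(L,e^{-L^{1/7}},E\big)\le e^{-L^{1/7}}\qquad\text{for all }L\ge L_1 .
\end{equation}
\end{prop}

\begin{proof}
The constants in this proof are absolute. A disc of radius $200L$ can be covered by $N_0\ge2$ discs of radius $L$ centered on $\Gamma$. We first show that, for $\gamma\le\gamma(L)$,
\begin{equation}\label{eq:recursion}
\pb(100L,\gamma^2,E)\le N_0^2\,\pb(L,\gamma,E)^2+\gamma^2 .
\end{equation}
Fix $x$ and such a covering of the disc around $x$. Call a radius $r\in\{100L,160L\}$ \emph{clean} if $(u,L)$ is $\gamma$-good for all the centers $u$ with $\big||u-x|-r\big|\le26L$. These two events depend on disjoint sets of sites. Both fail with probability at most $N_0^2\,\pb(L,\gamma,E)^2$. By Lemma \ref{lem:wegner}, both balls $B_r(x)$ satisfy the hypothesis of \eqref{eq:nonres} with $\delta=\gamma^4$, outside an event of probability $CwL^2\gamma^4$. This is at most $\gamma^2$ if $c_0$ is small.

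Assume that this hypothesis holds and that $r$ is clean. Let $\psi$ be an $E$-solution in $B_{200L}(x)$ with $|\psi|_{B_{300L}(x)}\le1$. Let $a_j$ be the supremum of $|\psi|$ over the sites with $\big||y-x|-r\big|\le(1+4j)L$. Cleanness gives $a_j\le\gamma a_{j+1}$ for $0\le j\le6$. Hence $|\psi|_{\partial B_r(x)}\le a_0\le\gamma^7$. By \eqref{eq:nonres}, $|\psi|_{B_{100L}(x)}\le CbL\gamma^3<\gamma^2$ if $c_0$ is small. This proves \eqref{eq:recursion}.

Let $\ell_k=100^kL_0$ and $\gamma_k=\gamma(L_0)^{2^k}$, so that $\gamma_k\le\gamma(\ell_k)$. The numbers $u_k=\pb(\ell_k,\gamma_k,E)+\gamma_k$ satisfy $u_{k+1}\le N_0^2u_k^2$ and $u_0\le2c_0$. If $2c_0N_0^2\le1/e$, then $u_k\le e^{-2^k}$.

For large $L$, choose $k$ with $\ell_k\le L/3<\ell_{k+1}$. Cover $B_L(x)$ by a bounded number of balls $B_{\ell_k}(u)$ that meet it. If they are all $\gamma_k$-good, then $(x,L)$ is $2\gamma_k$-good. Hence $\pb(L,2e^{-2^k},E)\le Ce^{-2^k}$. Since $2^k\ge(L/300L_0)^{0.15}$ and $0.15>\frac17$, \eqref{eq:ins} follows.
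\end{proof}

We call a system \emph{insulating} if \eqref{eq:ins} holds for all $E$ with a common $L_1$.

\begin{prop}\label{prop:dyn}
An insulating system satisfies $\E\sup_{n\in\Zm}|\sU^n(y,x)|\le Ce^{-c|x-y|^{1/7}}$ for some $C,c>0$ and all $x,y\in G$.
\end{prop}

\begin{proof}
We may assume that $L=|x-y|/5$ is large. Let $\gamma=e^{-L^{1/7}}$ and $\Lambda=B_{2L}(x)$. By Markov's inequality, outside an event of probability $2\pi\gamma^{1/2}$, the set of $E\in\Rm/2\pi\Zm$ at which $(x,L)$ is $\gamma$-bad has measure at most $\gamma^{1/2}$. We claim that then
\begin{equation}\label{eq:nearspec}
(x,L)\text{ is $\gamma^{1/5}$-bad at }E\quad\Longrightarrow\quad\dist(e^{-iE},\spec\sU_\Lambda)<2\gamma^{1/4} .
\end{equation}
Suppose not, and let $\psi$ be the corresponding solution. For $|E'-E|\le\gamma^{1/2}$, we use \eqref{eq:rep} to solve
\[
i\partial_\tau\chi=(\sH_\Lambda-E')\chi+(E-E')\psi_\Lambda,\qquad\chi(0)=S_\Lambda\chi(1).
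\]
We find $|\chi|_\Lambda\le CL\gamma^{1/4}\le\frac12\gamma^{1/5}$. Then $\frac12(\psi+\chi)$ is an $E'$-solution in $\Lambda$, and it shows that $(x,L)$ is $\gamma$-bad at $E'$. These $E'$ fill an interval of length $2\gamma^{1/2}$, a contradiction.

The same argument applies at $y$. The balls $B_{2L}(x)$ and $B_{2L}(y)$ are disjoint. By independence and Lemma \ref{lem:wegner}, their spectra are at distance less than $4\gamma^{1/4}$ with probability at most $CL^4\gamma^{1/4}$. Thus, outside an event of probability $CL^4\gamma^{1/4}$, for every $E$ one of $(x,L)$ and $(y,L)$ is $\gamma^{1/5}$-good. We assume this from now on.

Let $\Lambda'$ be a much larger ball and $(\varphi_j)$ an orthonormal basis with $\sU_{\Lambda'}\varphi_j=e^{-iE_j}\varphi_j$. Then $\psi_j(\tau)=e^{iE_j\tau}\sU_{\Lambda'}(\tau,0)\varphi_j$ is an $E_j$-solution in $\Lambda'$. We apply the inequality $\sup|a|^2\le2\int_0^1(|a|^2+|a'|^2)$ to $a(\tau)=(\sU_{\Lambda'}(\tau,0)\varphi_j)(u)$ and sum over $j$. This gives $\sum_j|\psi_j|_{\{u\}}^2\le2(1+b^2)$ for each site $u$. By the Cauchy--Schwarz inequality,
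\[
|\sU_{\Lambda'}^n(y,x)|\le\sum_j|\varphi_j(x)||\varphi_j(y)|\le\gamma^{1/5}\sum_j|\psi_j|_{B_{3L}(x)}|\psi_j|_{B_{3L}(y)}\le CL^2\gamma^{1/5} .
\]
As $\Lambda'$ increases to $G$, $\sU_{\Lambda'}^n(y,x)\to\sU^n(y,x)$ by the Duhamel expansion. On the exceptional event we use $|\sU^n(y,x)|\le1$.
\end{proof}

The criterion \eqref{eq:crit} holds when the Floquet operator is nearly diagonal.

\begin{lemma}\label{lem:initial}
For every $C_1$ there is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $w\le C_1$ and $b\le\eps^{-C_1}$. Suppose that every finite $\Lambda\subset G$ has a closure such that, for every potential,
\[
\|S_\Lambda\|_*\le C_1,\qquad\sup_{\tau'\le\tau}\|\sU_\Lambda(\tau,\tau')\|_*\le C_1,\qquad\|\sU_\Lambda-D\|_*\le\eps
\]
for some diagonal unitary $D$. Then the system is insulating.
\end{lemma}

\begin{proof}
Let $L=\log^2(1/\eps)$ and $\Lambda=B_{2L}(x)$. By Lemma \ref{lem:wegner}, $\dist(e^{-iE},\spec\sU_\Lambda)\ge3\eps$ outside an event of probability $CL^2\eps\le c_0/2$. In that case $\dist(e^{-iE},\spec D)\ge2\eps$, and a Neumann series gives $\|(1-e^{iE}\sU_\Lambda)^{-1}\|_*\le1/\eps$.

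Let $\psi$ be an $E$-solution in $\Lambda$ with $|\psi|_{B_{3L}(x)}\le1$, and let $\theta(y)=-|y-x|$. The sources in \eqref{eq:rep} are supported where $\theta\le12-2L$. Hence $\|e^\theta\psi_\Lambda(\tau)\|\le C\eps^{-1}bLe^{-2L}$. It follows that $|\psi|_{B_L(x)}\le C\eps^{-1}bLe^{-L}<\gamma(L)$ for small $\eps$. Thus \eqref{eq:crit} holds for all $E$ with $L_0=L$.
\end{proof}

\subsection{Transport}
We return to the homogeneous systems defined by drives. For these, the supremum in $\pb$ is a maximum over two sites. Hence $\pb(L,\gamma,E)$ is upper semicontinuous in the drive and in $E$.

\begin{lemma}\label{lem:uniform}
Let $\mathcal K$ be a compact set of drives with periods in $(T_-,T_+)$. Suppose that for each drive in $\mathcal K$ and each $E$, \eqref{eq:crit} holds for some $L_0$. Then all drives in a neighborhood of $\mathcal K$ are insulating, with a common $L_1$. The hypothesis holds if all drives in $\mathcal K$ are insulating.
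\end{lemma}

\begin{proof}
For fixed $L_0$, \eqref{eq:crit} is an open condition on the drive and $E$. Finitely many of these open sets cover $\mathcal K\times(\Rm/2\pi\Zm)$, and we apply Proposition \ref{prop:msa} on each. Finally, \eqref{eq:ins} implies \eqref{eq:crit} for all large $L_0$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
An insulating drive is localizing. Any other drive is delocalizing. The set of localizing drives is open.
\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{prop:dyn}, with \eqref{eq:dyson} to handle a fraction of a period. Since \eqref{eq:loc} and \eqref{eq:deloc} are incompatible, the last claim follows from the first two and Lemma \ref{lem:uniform}.

Consider a drive that is not insulating, and take $T_-=T/2$, $T_+=2T$. By Lemma \ref{lem:uniform}, there is $E$ such that $\pb(L,\gamma(L),E)\ge c_0$ for all $L\ge12$. The constants below may depend on the drive. Let $n$ be large and
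\[
L=c_1(n/\log n)^{1/2},
\]
with $c_1$ small. Choose a center $x_0$ that realizes $\pb$, and write $B_r=B_r(x_0)$. Let $\Lambda=B_{2L}$ and $\delta=c_0/(2w|\Lambda|)$. With probability at least $c_0/2$, the pair $(x_0,L)$ is $\gamma(L)$-bad and $\dist(e^{-iE},\spec\sU_\Lambda)\ge\delta$. We work on this event, and $\psi$ denotes a solution that shows badness.

\medskip
{\bf Step 1:} Expansion in powers of $\sU_\Lambda$.
Let $Z=e^{iE}\sU_\Lambda$, $\varphi=\psi_\Lambda(0)$ and $\xi=(1-Z)\varphi$. Here $S=1$, so $g=0$ in \eqref{eq:rep}. From \eqref{eq:rep} and \eqref{eq:dyson}, there is $x\in B_{5L/4}$ with $|\varphi(x)|\ge c/L$, and
\[
\|\varphi\|+\|\xi\|\le CL,\qquad\|1_{B_{7L/4}}\xi\|\le Ce^{-L/4} .
\]
Let $l=\lceil4/\delta\rceil$, $k=\lceil5\log L\rceil$ and $\Phi(\zeta)=\big(l^{-1}\sum_{j<l}\zeta^j\big)^k$. Then $|\Phi|\le2^{-k}\le L^{-3}$ on $\spec Z$. Also $kl\le n$ if $c_1$ is small. The coefficients of $\Phi$ are nonnegative with sum one, so $1-\Phi(\zeta)=(1-\zeta)\sum_{j<n}a_j\zeta^j$ with $0\le a_j\le1$. Applying this identity to $\varphi$, we get
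\begin{equation}\label{eq:filter}
\frac cL\le\sum_{j<n}|(\sU_\Lambda^j\xi)(x)| .
\end{equation}

\medskip
{\bf Step 2:} Passage to infinite volume.
Let $\widetilde U=U_\Lambda(T,0)\oplus U_{\Gamma\setminus\Lambda}(T,0)$. Duhamel's formula and \eqref{eq:dyson} give $\|1_{B_{7L/4}}(U-\widetilde U)\|\le Ce^{-L/4}$. Define the escape amplitudes
\[
\eps_i(x)=\|1_{\{|y-x|>L/2\}}U^{-i}\delta_x\| .
\]
For every vector $\chi$ we have $|(U^i\chi)(x)|\le\eps_i(x)\|\chi\|+\|1_{B_{7L/4}}\chi\|$. The identity $\widetilde U^j=U^j-\sum_{i<j}U^i(U-\widetilde U)\widetilde U^{j-1-i}$ then yields
\[
|(\sU_\Lambda^j\xi)(x)|\le CL\sum_{i\le j}\big(\eps_i(x)+e^{-L/4}\big).
\]
With \eqref{eq:filter}, this gives $\sum_{i<n}\eps_i(x)\ge c/(L^2n)$. Hence $\sum_{i<n}\eps_i(x)^2\ge c/(L^4n^3)$.

\medskip
{\bf Step 3:} Averaging.
The event has probability at least $c_0/2$, so
\[
\sum_{x\in B_{5L/4}}\ \sum_{i<n}\ \sum_{|y-x|>L/2}\E|U^i(x,y)|^2\ge\frac c{L^4n^3} .
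\]
The summand is invariant under simultaneous lattice translations of $x$ and $y$. We may therefore restrict $x$ to a unit cell at the cost of a factor $CL^2$, and then move this restriction from $x$ to $y$. The left side is thus at most $CL^2\,n\,(L/2)^{-q}M_q(n)$. Since $L^6\le n^3$, we obtain $M_q(n)\ge c_qL^qn^{-7}$, which is \eqref{eq:deloc}.
\end{proof}

\section{Low-frequency topology}\label{sec:top}

Let $W$ be a unitary and $Q$ an orthogonal projection such that $W^*QW-Q$ is trace class. The charge that $W$ pumps into the range of $Q$ is
\[
\sigma(W,Q)=\Tr(W^*QW-Q).
\]
This is the discrete-time counterpart of the interface conductivity in \cite{BM}. By unitary invariance of the trace,
\begin{equation}\label{eq:additive}
\sigma(W_1W_2,Q)=\sigma(W_1,Q)+\sigma(W_2,Q).
\end{equation}
Let $P$ be the indicator function of $\{x_1\ge0\}$. For a permutation $S$, $\sigma(S,P)$ is the net number of sites carried from left to right. By Lemma \ref{lem:perm},
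\begin{equation}\label{eq:two}
\sigma(\Pi_{\Gamma_\pm},P)=-2\qquad\text{for }m=\pm1 .
\end{equation}

\subsection{Bulk localization}

\begin{thm}\label{thm:bulk}
Let $\Omega_0$ be small enough, $(F,\Omega)$ in the window \eqref{eq:window}, and $m=\pm1$. For every $G\subset\Gamma$, the system with Floquet operator $\Pi_G^{-1}U_G(T,0)$ is insulating. In particular, the drive \eqref{eq:A} is localizing.
\end{thm}

\begin{proof}
We take $T_\pm=T$. Then $w$ is bounded independently of $\Omega$, and $b\le C/\Omega$. By \eqref{eq:Pilocal}, $\Pi_\Lambda^{-1}$ is a closure of $\Lambda$, and $\|\Pi_\Lambda^{-1}\|_*\le e^6$. Theorem \ref{thm:approx} gives the other hypotheses of Lemma \ref{lem:initial}, with $\eps=C\Omega^\eta$. For the last statement, we take $G=\Gamma$ and use $\Pi_\Gamma=1$ and Theorem \ref{thm:dichotomy}.
\end{proof}

We fix this $\Omega_0$ from now on. We also record a simple instance of the high-frequency localization of \cite{DH}.

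\begin{lemma}\label{lem:hf}
There is $\lambda_0=\lambda_0(\rho)$ such that, for $\lambda\ge\lambda_0$, every drive of period $T=2\pi/\lambda$ is localizing.
\end{lemma}

\begin{proof}
With $T_\pm=T$, both $b$ and $w$ are bounded uniformly in $\lambda\ge1$. The Duhamel expansion gives $\|U_\Lambda(t,s)-e^{-i(t-s)\lambda v}\|_*\le e^{3eT}-1\le C/\lambda$ for $|t-s|\le T$. We apply Lemma \ref{lem:initial} and Theorem \ref{thm:dichotomy}.
\end{proof}

\subsection{Interface conductivity}
As in \cite{BM}, we now let the polarization depend on the second coordinate. Let $m:\Rm\to[-1,1]$ be any function with $m(s)=\operatorname{sign}s$ for large $|s|$. On the bond $\{x,y\}$ in \eqref{eq:H}, we use the vector potential \eqref{eq:A} with $m=m(\frac{x_2+y_2}2)$.

\begin{thm}\label{thm:interface}
Let $(F,\Omega)$ be in the window \eqref{eq:window}, and let $U$ be the Floquet operator of the interface model. Almost surely, there is an orthogonal projection $Q$ with $\sum_xe^{-|x_2|}\|(Q-P)\delta_x\|<\infty$ such that $U^*QU-Q$ is trace class and
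\[
\sigma(U,Q)=-4 .
\]
Almost surely, the absolutely continuous spectrum of $U$ is the whole unit circle.
\end{thm}

\begin{proof}
Let $H_c(t)$ be the direct sum of the Hamiltonians on $\Gamma_\pm$ with $m=\pm1$, and let $U_c(t)$ be its evolution from time $0$. Set
\[
\Pi=\Pi_{\Gamma_+}\oplus\Pi_{\Gamma_-},\qquad\sU=\Pi^{-1}U_c(T),\qquad W(t)=U_c(t)^*U(t,0).
\]
Then $U=\Pi\,\sU\,W(T)$. We compute the charge pumped by each factor.

\medskip
{\bf Step 1:} A projection that commutes with $\sU$.
Let $\overline P$ be a weak limit point of $\frac1n\sum_{j<n}\sU^{-j}P\sU^j$. It is self-adjoint and commutes with $\sU$. So does $Q=1_{(1/2,\infty)}(\overline P)$, and therefore $\sigma(\sU,Q)=0$.

Let $Z=Q-P$. We have $|1_{(1/2,\infty)}(s)-a|\le2|s-a|$ for $a\in\{0,1\}$. By the spectral theorem,
\[
\|Z\delta_x\|\le2\|(\overline P-P(x))\delta_x\|\le2\sup_j\|(P-P(x))\sU^j\delta_x\|\le2\sum_{|y-x|\ge|x_1|}\sup_j|\sU^j(y,x)| .
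\]
By Theorem \ref{thm:bulk} and Proposition \ref{prop:dyn}, the right side has expectation at most $Ce^{-c|x_1|^{1/7}}$. Hence $\sum_xe^{-|x_2|}\|Z\delta_x\|<\infty$ almost surely.

Let $M$ be a bounded operator with $\|M\delta_x\|+\|M^*\delta_x\|\le Ce^{-|x_2|}$. Inserting $\sum_x|\delta_x\rangle\langle\delta_x|$ between the factors shows that both $MZ$ and $ZM$ are trace class. Their traces then coincide:
\begin{equation}\label{eq:cyclic}
\Tr[Z,M]=0 .
\end{equation}

\medskip
{\bf Step 2:} The other two factors.
The operators $\Pi-1$ and $1-\Pi^*$ are supported on two rows, so they are admissible choices of $M$. Thus $\Pi^*Z\Pi-Z=\Pi^*[Z,\Pi-1]$ is trace class, with trace $\Tr[Z,1-\Pi^*]=0$. By \eqref{eq:two}, $\sigma(\Pi,Q)=\sigma(\Pi,P)=-4$.

Next, $iW'=MW$ with $M(t)=U_c^*(H-H_c)U_c$. The nearest-neighbor operator $H-H_c$ is supported in a horizontal strip. By \eqref{eq:dyson}, $|M(t)(y,x)|\le Ce^{-|x-y|-|x_2|}$ for $0\le t\le T$. Hence $[M,P]$ has summable entries and zero diagonal. With \eqref{eq:cyclic}, $[M(t),Q]$ has uniformly bounded trace norm and zero trace. Since $W(T)^*QW(T)-Q=\int_0^TW^*i[M,Q]W\,dt$, we find $\sigma(W(T),Q)=0$. By \eqref{eq:additive}, $\sigma(U,Q)=-4$.

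\medskip
{\bf Step 3:} The spectrum.
When two projections differ by a trace class operator, the index of the pair equals the trace of the difference \cite{ASS}. A theorem of Asch, Bourget and Joye \cite{ABJ20} states that if $U^*QU-Q$ is trace class and the pair $(U^*QU,Q)$ has nonzero index, then the absolutely continuous spectrum of $U$ is the unit circle.
\end{proof}

\subsection{Bulk delocalization}
We come to the main result. The idea is to spread a path of drives across a wide strip. If every drive on the path were localizing, nothing in the strip could carry the current \eqref{eq:two} back.

\begin{thm}\label{thm:path}
Let $\lambda>0$. Let $(T_s,A_s)_{0\le s\le1}$ be a continuous path of drives whose endpoints are of the form \eqref{eq:A} in the window \eqref{eq:window}, with $m=1$ at $s=0$ and $m=-1$ at $s=1$. Then some drive on the path is delocalizing.
\end{thm}

\begin{proof}
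Suppose not. By Theorem \ref{thm:dichotomy}, all drives on the path are insulating. Fix $T_\pm$ with $0<T_-<T_s<T_+$ for all $s$. This fixes $b$, $w$ and $\gamma(L)$.

\medskip
{\bf Step 1:} A common scale.
Consider also the two half-plane systems of Theorem \ref{thm:bulk}, with $G=\Gamma_+$ at $s=0$ and $G=\Gamma_-$ at $s=1$. They are insulating. By Lemma \ref{lem:uniform}, we can fix $L$ so large that
\begin{equation}\label{eq:common}
\pb(L,\gamma(L),E)\le c_0/2\qquad\text{for all }E,
\end{equation}
for these two systems and for every drive on the path.

\medskip
{\bf Step 2:} An insulating strip.
For a large integer $N$, let $G=\{x\in\Gamma:0<x_2<9N\}$. Note that $(0,9N)$ is a period of $\Gamma$. Let $s(\cdot)$ equal $0$ on $(-\infty,3N]$ and $1$ on $[6N,\infty)$, and be affine in between. We define a system on $G$ by
\[
T_x=T_{s(x_2)},\qquad h_{xy}(\tau)=T_s\,e^{iA_s(T_s\tau)\cdot(x-y)}\quad\text{with }s=s\big(\tfrac{x_2+y_2}2\big).
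\]
The permutation $S$ translates the rows $\{x_2=1\}$ and $\{x_2=9N-1\}$ by two sites to the right and fixes the other sites.

We claim that $\pb(L,\gamma(L),E)\le\frac34c_0$ for all $E$ if $N$ is large. For centers with $x_2\le2N$ or $x_2\ge7N$, the system on $B_{3L}(x)$ is one of the half-plane systems, up to translation. Then \eqref{eq:common} applies.

Suppose that the bound fails along a sequence $N\to\infty$, at centers $x^N$ with $2N<x_2^N<7N$ and at $E_N\in[0,2\pi]$. We translate $x^N$ into the unit cell and pass to a subsequence along which the translated center is fixed, $s(x_2^N)\to s_*$ and $E_N\to E$. On the ball of radius $3L$, the coefficients converge uniformly to those of the drive $(T_{s_*},A_{s_*})$. Upper semicontinuity contradicts \eqref{eq:common}. This proves the claim.

Fix such an $N$. By Proposition \ref{prop:msa}, the strip is insulating. Since it has finite width, Proposition \ref{prop:dyn} shows that almost surely
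\begin{equation}\label{eq:bounded}
\sum_{x,y\in G}|P(y)-P(x)|\sup_n|\sU^n(y,x)|^2<\infty .
\end{equation}

\medskip
{\bf Step 3:} The pumped charge.
On the strip, $[\sH(\tau),P]$ is a finite matrix with zero diagonal. Hence
\[
\sigma(\sU(1,0),P)=\int_0^1\Tr\ i[\sH(\tau),P]\,d\tau=0 .
\]
On the other hand, $\sigma(S,P)=4$. By \eqref{eq:additive},
\[
4n=\sigma(\sU^n,P)=\sum_{x,y\in G}\big(P(y)-P(x)\big)|\sU^n(y,x)|^2
\]
for all $n$. This contradicts \eqref{eq:bounded}.
\end{proof}

\begin{corollary}\label{cor:main}
Consider circularly polarized light, that is, \eqref{eq:A} with $m=1$.
\begin{enumerate}
\item For every $\lambda>0$ and every $\Omega\le\Omega_0$, there is $F\in[0,\Omega^{-1/2-\eta})$ for which the drive is delocalizing. If $\lambda$ is large, then $F>0$.
\item For every $\lambda\ge\lambda_0$ and every sufficiently large $F$, there is $\Omega\in(F^{-4/3},\lambda)$ for which the drive is delocalizing. The drives at both ends of this interval are localizing.
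\end{enumerate}
\end{corollary}

\begin{proof}
The reflection $x_2\mapsto-x_2$ shows that the moments $M_q(n)$ are the same for $m=1$ and $m=-1$.

For (1), we decrease $F$ from $\Omega^{-1/2-\eta}$ to $0$ with $m=1$, and increase it again with $m=-1$. Theorem \ref{thm:path} applies, and the endpoints are localizing by Theorem \ref{thm:bulk}. For large $\lambda$, the static model satisfies $\E\sup_t|e^{-itH}(y,x)|\le Ce^{-c|x-y|}$ \cite{Ai,AW}. This excludes $F=0$.

For (2), the point $\Omega=F^{-4/3}$ lies in the window when $F$ is large. We increase $\Omega$ to $\lambda$, move $m$ from $1$ to $-1$, and decrease $\Omega$ again. The middle segment is localizing by Lemma \ref{lem:hf}. The delocalizing drive of Theorem \ref{thm:path} therefore lies in the interior of one of the other two segments.
\end{proof}

\section{Conclusions}

A strong rotating field brings the three families of bonds of the honeycomb lattice into resonance one after the other. When the rotation is slow, each resonance exchanges the two ends of a bond, whatever their random energies. To leading order the disorder only contributes phases, and these phases localize the bulk. The exchanges leave a chiral current along a boundary. This realizes the anomalous Floquet--Anderson insulator with static disorder and a single frequency. It also forces delocalization on the way from the undriven insulator to this phase, so that a localization theorem for general periodic hopping needs a condition on the frequency.

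The proof does not locate the delocalizing drives. They form a closed set that meets every path in Theorem \ref{thm:path}. By analogy with quantum Hall transitions this set may be thin, and we do not determine the spectral type on it. The bound \eqref{eq:deloc} shows growth only for $q>14$, and we have not optimized this exponent. The fields in the window \eqref{eq:window} are large compared with the disorder. Whether an arbitrarily weak monochromatic field delocalizes at sufficiently low frequency remains open.

\end{document}
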